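\documentclass[amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{S^{\rm parton}}
\newcommand{\Sm}{S^{\rm mult}}

\begin{document}

\title{Pomeron intercept and saturation exponent from entropy without the scaling hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slope of the hadron multiplicity entropy in $Y=\ln(1/x)$, $0.322\pm0.007$ at HERA, has been identified with the slope of the gluon transverse-momentum entropy under the hypothesis of geometric scaling. We derive both entropies from leading-logarithmic QCD evolution without that hypothesis. For the Balitsky-Kovchegov equation we prove an $H$-theorem, $d\Sp/dY>\ab/8$, the exact relation $d\av{\ln k_T^2}/dY=(\ab/2){\rm Var}(\ln k_T^2)$, and the law $\Sp=\lambda Y-(3/2\gamma_c)\ln Y+O(1)$, where $\lambda$ is the saturation exponent. For the dipole cascade with full transverse dynamics and independent hadronization we prove $\Sm=\omega Y-\frac12\ln Y+O(1)$, where $1+\omega$ is the Pomeron intercept. The slopes differ: $\omega/\lambda=0.57$. We also show that the H1 acceptance widens with $Y$. For a flat rapidity density, correcting for this lowers the measured slope to $0.21\pm0.02$.
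\end{abstract}

\maketitle

\section{Introduction}

Two exponents govern QCD at small Bjorken $x$. The number of gluons in a dilute system grows as $x^{-\omega}$, where $\alpha_P=1+\omega$ is the intercept of the hard Pomeron \cite{BFKL}. The saturation scale grows as $Q_s^2\sim x^{-\lambda}$, and deep inelastic scattering (DIS) cross sections depend mainly on $Q^2/Q_s^2$ \cite{SGK}.

Moriggi and Machado \cite{MM} proposed to determine this growth from entropy. If the gluon momentum distribution scales exactly, its entropy is $\Sp=C+\lambda Y$ with $Y=\ln(1/x)$. They assigned the same slope to the entropy $\Sm$ of the charged multiplicity and set $\alpha_P=1+\lambda$. The H1 data \cite{H1} then gave $\lambda_{entropy}=0.322\pm0.007$, close to the value $\lambda_\sigma=0.329\pm0.025$ from the inclusive cross section. This determination takes for granted that scaling is exact, that the two entropies grow at the same rate, and that the detector sees the same amount of phase space at every $x$.

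Related work bears on each point. Scaling emerges from the Balitsky-Kovchegov (BK) equation \cite{BK} at large $Y$, with a known logarithmic correction to $\ln Q_s^2$ \cite{MT,MP}. A momentum-space entropy for scaling distributions was introduced in Ref.~\cite{Pesch}, and Wang \cite{Wang} observed numerically that a conditional entropy of BK solutions tracks $\av{\ln Q_s^2}$.

For multiplicities, $\Sm\simeq\ln\av N$ follows if Koba-Nielsen-Olesen (KNO) scaling is assumed \cite{Simak}. It holds in the one-dimensional cascade of Kharzeev and Levin \cite{KL} and in its generalization \cite{KuLo}, but can fail in saturated cascades \cite{Roa}. Multiplicities in the cascade with transverse dimensions have been studied in the double-logarithmic limit \cite{LNZ} and by Monte Carlo methods \cite{Salam,HKPR}. Finally, the laboratory cut of H1 was noted in Ref.~\cite{HKKT}, where the window was treated as fixed.

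Here we replace the first two assumptions by theorems and correct for the third. The theorems concern leading-logarithmic (LL) evolution at fixed coupling and large $N_c$, with the complete kernel. To our knowledge the $H$-theorem for the BK equation is new, and neither entropy law has previously been proved in this setting.

Section~\ref{sec:model} contains the derivations. Section~\ref{sec:results} computes the H1 acceptance, extracts the corrected slope and compares it with earlier values. Section~\ref{sec:conclusion} summarizes.

\section{Theoretical framework and main predictions}
\label{sec:model}

Let $\mathcal N(r)$ be the dipole amplitude on a homogeneous, isotropic target, and let $\mathcal P(k_T)$ be the Fourier transform of $1-\mathcal N$, normalized to unity. We use $t=\ab Y$, with $\ab=\alpha_sN_c/\pi$ and $Y$ counted from the start of the evolution. In fixed units, the variable $\ell=\ln k_T^2$ has density $p(L)=\pi k_T^2\mathcal P$ at $L=\ln k_T^2$. Define
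\begin{equation}
F(L)=\int_{-\infty}^L p,\quad G=1-F,\quad \Phi(L)=\int_L^\infty G .
\end{equation}
The partonic entropy of Ref.~\cite{MM} is
\begin{equation}\label{eq:Sdef}
\Sp=-\int d^2k_T\,\mathcal P\ln\mathcal P=\ln\pi+\mu+h,
\end{equation}
where $\mu=\av\ell$ and $h=-\int p\ln p\,dL$.

We assume only that the initial density $p_0$ is nonnegative and that $p_0$ and $p_0'$ are $O(e^{-|L|})$. This covers a Gaussian $\mathcal P$ and the power law $(1+k_T^2/Q_s^2)^{-2-\delta n}$ with $\delta n\ge0$. Below, $C$ and $c$ are positive constants that may change from line to line.

The BK equation for $\varphi=\int_0^\infty(dr/r)J_0(k_Tr)\mathcal N(r)$ is \cite{BK,MP}
\begin{equation}\label{eq:BK}
\partial_t\varphi=\chi(-\partial_L)\varphi-\varphi^2,
\end{equation}
with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The identity $\int_0^\infty(dr/r)J_0(kr)[1-J_0(qr)]=\max(0,\ln(q/k))$ gives $\varphi=\Phi/2$. The integral representation of $\psi$ gives, for $0<\gamma<1$,
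\begin{equation}
\chi(\gamma)=\frac1\gamma+\int_{-\infty}^{\infty}du\,\nu(u)(e^{-\gamma u}-1),
\end{equation}
where $\nu(u)=1/(e^{|u|}-1)$. Hence $\chi(-\partial_L)f=\int_L^\infty f+\cL f$, where $\cL f=\int du\,\nu(u)[f(L+u)-f(L)]$ generates a symmetric jump process $B_t$. Differentiating Eq.~\eqref{eq:BK} once and twice in $L$ yields
\begin{align}
\partial_tF&=\cL F-\Phi F,\label{eq:F}\\
\partial_tp&=\cL p+FG-\Phi p.\label{eq:master}
\end{align}
Equation~\eqref{eq:master} is a master equation. Besides the symmetric jumps, $\ell$ jumps upward into $dL'$ at the rate $G(L')dL'$. Another momentum-space form of the equation for $\mathcal P$ is given in Ref.~\cite{Kutak}.

Equation~\eqref{eq:F} can be solved by a branching process, following the idea of McKean \cite{McKean}. Start one particle at the origin. Let every particle move as $B_t$ and emit daughters at a distance $u>0$ below itself at the rate $du\,dt$. The positions $X_i(t)$ satisfy
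\begin{equation}\label{eq:Z}
\av{Z_\gamma}=e^{\chi(\gamma)t},\qquad Z_\gamma=\sum_ie^{\gamma X_i(t)} .
\end{equation}
With $\xi_i$ drawn independently from $p_0$, set
\begin{equation}\label{eq:max}
\ell(t)=\max_i\,[X_i(t)+\xi_i].
\end{equation}
Given the path of the first particle, its emissions form a Poisson process. The distribution function of $\ell(t)$ therefore obeys
\begin{equation}\label{eq:FK}
F(L,t)=\Big\langle F_0(L-B_t)\,e^{-\int_0^t\Phi(L-B_s,t-s)ds}\Big\rangle ,
\end{equation}
which is the Feynman-Kac form of Eq.~\eqref{eq:F}. Gronwall's inequality in the norm $\sup_Le^{\gamma L}|\delta F|$ shows that it is the only solution among distribution functions with $G=O(e^{-\gamma L})$.

Thus $\mathcal P$ remains a probability density at all rapidities. Differentiating Eq.~\eqref{eq:FK} and using Eq.~\eqref{eq:Z} shows that $p$ and $p'$ decay exponentially in $|L|$. Paths with one large jump give $|\ln p|\le C(1+|L|)$ at each $t>0$. These bounds justify the differentiations under the integral sign that follow.

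The first consequence is an exact growth rate. Symmetric jumps leave $\mu$ unchanged, so Eq.~\eqref{eq:F} gives $d\mu/dt=\int F\Phi\,dL$. For two independent copies $\ell$ and $\ell'$, this integral equals $\frac12\av{(\ell'-\ell)_+^2}$, where $a_+=\max(a,0)$. Therefore
\begin{equation}\label{eq:einstein}
\frac{d\av{\ln k_T^2}}{dY}=\frac{\ab}{2}\,{\rm Var}(\ln k_T^2).
\end{equation}
This holds at every rapidity, with or without scaling. It is the momentum-space counterpart of the coordinate-space integral for the growth of $Q_s$ in Ref.~\cite{IIM}.

We next show that the entropy always increases. Equations~\eqref{eq:Sdef} and \eqref{eq:master} give $d\Sp/dt=I_1+I_2$, with
\begin{align}
I_1&=\iint_{L<L'}\!dL\,dL'\,p(L)G(L')\ln\frac{p(L)}{p(L')e^{L-L'}},\\
I_2&=\int_0^\infty\!du\,\nu(u)\!\int\!dL\,(p_u-p)\ln\frac{p_u}{p},
\end{align}
where $p_u(L)=p(L+u)$. Let $m=\av{|\ell-\ell'|}$. Over $L<L'$, the weight $p(L)G(L')$ has integral $\int FG=m/2$, and the weight $p(L')G(L')e^{L-L'}$ has integral $\int pG=1/2$. The log-sum inequality gives $I_1\ge(m/2)\ln m$.

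The inner integral in $I_2$ is a sum of two relative entropies. By Pinsker's inequality it is at least $4d_u^2$, where $d_u$ is the total variation distance between $p$ and $p_u$. Since $0\le F\le1$,
\begin{equation}
d_u\ge\int F\,(p-p_u)\,dL=\tfrac12g(u),
\end{equation}
with $g(u)=\Pr(|\ell-\ell'|<u)$. Expanding $\nu=\sum_{n\ge1}e^{-nu}$ and applying Jensen's inequality twice,
\begin{align}
I_2&\ge\sum_n\frac1n\Big(\int_0^\infty g(u)\,ne^{-nu}du\Big)^2\nonumber\\
&=\sum_n\frac{\av{e^{-n|\ell-\ell'|}}^2}{n}\ge\sum_n\frac{e^{-2nm}}{n}.
\end{align}
We obtain the $H$-theorem
\begin{equation}\label{eq:H}
\frac{d\Sp}{dY}\ge\ab\Big[\frac m2\ln m-\ln(1-e^{-2m})\Big]>\frac{\ab}{8}.
\end{equation}
For the last step, the bracket is convex in $m$, with value $0.1324$ and slope $0.0046$ at $m=0.87$. Its tangent there exceeds $0.128$ for all $m>0$. Equations~\eqref{eq:einstein} and \eqref{eq:H} also hold for a coupling that depends on $Y$ alone, with $t=\int\ab\,dY$.

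We now turn to large $Y$. Let $\gamma_c=0.6275$ solve $\gamma\chi'=\chi$, and put $v=\chi(\gamma_c)/\gamma_c=4.883$. We shall prove
\begin{equation}\label{eq:parton}
\Sp=\lambda Y-\frac{3}{2\gamma_c}\ln Y+O(1),\qquad\lambda=v\ab .
\end{equation}

We use the following theorem \cite{Aidekon,Mallein}. Take a supercritical nonlattice branching random walk that cannot die out; infinitely many offspring are allowed. Suppose that its first generation satisfies $\av{\sum e^V}=1$, $\av{\sum Ve^V}=0$ and $\av{\sum V^2e^V}<\infty$, and that $\sum(1+V_+)e^V$ has a finite moment of some order above one. If $M_n$ is the maximum of generation $n$, then $M_n+\frac32\ln n$ is tight, and it exceeds $z\ge0$ with probability at most $C(1+z)e^{-z}$.

For $V=\gamma_cX_i(1)-\chi(\gamma_c)$ the first three conditions follow from Eq.~\eqref{eq:Z}. For the last, note that a jump or emission of particle $i$ changes $Z_\gamma$ by $\epsilon\,e^{\gamma X_i}$, with $\epsilon=e^{\gamma u}-1$ or $e^{-\gamma u}$ respectively. Since $|1+z|^a\le1+az+2|z|^a$ for $1<a\le2$,
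\begin{equation}\label{eq:moment}
\frac{d\av{Z_\gamma^a}}{dt}\le a\chi(\gamma)\av{Z_\gamma^a}+2J_a\,e^{\chi(a\gamma)t}.
\end{equation}
Here $J_a$ is the integral of $|\epsilon|^a$ over the rates, which is finite for $a\gamma<1$. Using this at $\gamma_c$ and at a slightly larger $\gamma$ verifies the condition. With $L_t=vt-(3/2\gamma_c)\ln t$, it follows that $X_{\max}(n)-L_n$ is tight and that its positive part has a bounded mean.

To transfer the upper bound to $\ell$, let $G_*(L)=\Pr(X_{\max}(1)>L)$. A single jump gives $G_*\ge c\min(1,e^{-L})$, so $G_0\le CG_*$. For any $a_i\in[0,1]$, the quantity $1-\prod(1-a_i)$ lies between $\frac12\min(1,\sum a_i)$ and $\min(1,\sum a_i)$. Conditioning Eq.~\eqref{eq:max} on the $X_i(n)$ then gives $G(L,n)\le C\Pr(X_{\max}(n+1)>L)$. Hence
\begin{equation}\label{eq:up}
\av{(\ell(n)-L_n)_+}\le C .
\end{equation}

For the lower bound, follow the particle that leads at the last integer time before $t$. By tightness, the median of $\ell(t)$ is at least $L_t-C_1$ for some constant $C_1$ and all $t\ge1$. The mean and median differ by at most one standard deviation, which is $(2\,d\mu/dt)^{1/2}$ by Eq.~\eqref{eq:einstein}. Whenever the lag $\Lambda=L_t-C_1-\mu$ is positive, it therefore obeys
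\begin{equation}
d\Lambda/dt\le v-\Lambda^2/2 ,
\end{equation}
so it is bounded above. Together with Eq.~\eqref{eq:up}, this gives $\mu=L_n+O(1)$ and $\av{|\ell-L_n|}\le C$ at integer times.

It remains to bound $h$. The maximum entropy at fixed absolute deviation gives $h\le\ln(2e\av{|\ell-L_n|})\le C$. In the other direction, jumps with $|u|>\ln2$ have $\nu\le1$ and total rate $2\ln2$. If $\cL_<$ generates the remaining jumps, Eq.~\eqref{eq:master} and $FG\le1/4$ imply
\begin{equation}
\partial_tp\le\cL_<p-(2\ln2)\,p+\tfrac54 .
\end{equation}
Thus $p\le\max(1,\sup p_0)$ at all times, and $h\ge-\ln\sup p\ge-C$. This proves Eq.~\eqref{eq:parton} at integer $t$. The monotonicity \eqref{eq:H} extends it to all $t$.

We now derive the multiplicity entropy,
\begin{equation}
\Sm=-\sum_NP(N)\ln P(N).
\end{equation}
In Mueller's cascade \cite{Mueller}, a dipole of size $r$ splits into $r_1=|\bm z|$ and $r_2=|\bm r-\bm z|$ at the rate $d^2z\,r^2/(2\pi r_1^2r_2^2)$ per unit $t$. The variables $X_i=\ln(r_i^2/r^2)$ form a branching random walk \cite{MuMu}, which exists without an ultraviolet cutoff \cite{BM} and again obeys Eq.~\eqref{eq:Z}.

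We count the dipoles larger than a fixed resolution, taken as the unit of length. Each yields an independent, identically distributed number of detected hadrons, and $N$ is the total. The distribution of this yield is arbitrary, apart from having a finite positive mean. It may include decays and detection losses, and one hadron per dipole is the prescription of Ref.~\cite{KL}. For any initial size $r$ we shall prove
\begin{equation}\label{eq:mult}
\Sm=\omega Y-\tfrac12\ln Y+O(1),\qquad\omega=\chi_0\ab ,
\end{equation}
where $\chi_0=\chi(\frac12)=4\ln2$.

Put $b(t)=e^{\chi_0t}/\sqrt t$ for $t\ge1$. Invert Eq.~\eqref{eq:Z} along $\gamma=\frac12+i\kappa$, where $\chi\le\chi_0-c\ln(1+\kappa^2)$. This gives
\begin{equation}\label{eq:mean}
\av{\#\{i:r_i\ge R\}}\le C\,b(t)\,r/R .
\end{equation}
The geometric distribution maximizes the entropy at fixed mean, so $\Sm\le1+\ln(1+\av N)\le\ln b+C$.

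The lower bound needs more than KNO convergence of $N/\av N$, which does not control the probability of a single value of $N$. We bound instead $A_r(\theta,t)=|\av{e^{i\theta N}}|$, first at one suitable time and then at all later times.

The first step uses the local limit theorem of Biggins \cite{Biggins} for nonlattice walks. Suppose that $\chi'(\gamma)=0$ and that, for some $1<a\le2$, the conditions $\av{Z_\gamma(1)^a}<\infty$ and $\chi(a\gamma)<a\chi(\gamma)$ hold at and near $\gamma$. Then $U=\lim e^{-\chi j}Z_\gamma(j)$ has mean one. For every bounded interval $I$, almost surely along integers $j$,
\begin{equation}
\sqrt{2\pi\chi''j}\,e^{-\chi j}\,\#\{X_i(j)\in I\}\to U\!\int_Ie^{-\gamma X}dX .
\end{equation}
The hypotheses hold at $\gamma=\frac12$ for $a$ close to one. Indeed $\chi'(\frac12)=0$, and Eq.~\eqref{eq:moment} applies with $\epsilon=(r_1^{2\gamma}+r_2^{2\gamma})/r^{2\gamma}-1$. The limit $U$ is not constant, because its conditional mean at $t=1$ is not.

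Equation~\eqref{eq:mean} controls the very large dipoles, and the law of large numbers controls the yields. Hence $N(j)/b(j)\to c_0rU$ in distribution, with $c_0>0$. The dipole count is monotonic in $r$, so the convergence is uniform on any interval $K=[r_-,r_+]$ with $r_->0$.

As $U$ is not constant, $|\av{e^{iuU}}|<1$ on some interval $0<u\le u_0$. Let $j(\theta)$ be the largest integer with $c_0r_+\theta b(j)\le u_0$. For $r\in K$, the number $c_0r\theta b(j)$ then lies between $u_0e^{-\chi_0}r_-/r_+$ and $u_0$. So there are $\delta,\theta_0>0$ such that $A_r(\theta,j(\theta))\le1-\delta$ for $r\in K$ and $0<\theta\le\theta_0$. Different dipoles evolve independently, and therefore, for any $r$,
\begin{equation}\label{eq:q}
A_r(\theta,j(\theta)+\tau)\le q_r(\tau)\equiv\big\langle(1-\delta)^{n_K(\tau)}\big\rangle ,
\end{equation}
where $n_K(\tau)$ is the number of dipoles in $K$ at time $\tau$.

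The second step is to show that $q_r$ decays faster than any exponential, a weak form of the Levin-Tuchin law \cite{LT}. Define the leading line by following the larger daughter at each splitting. Its logarithmic size has stationary independent increments and never drops by more than $\ln2$ in one jump. Its smallest size over a finite time thus has finite negative moments of all orders. The smaller daughters with size ratio $\zeta<\frac12$ to their parent are emitted as a Poisson process of rate $2d\zeta/[\zeta(1-\zeta^2)]\ge2d\zeta/\zeta$.

Choose $M$ so that, with probability at least $3/4$, a leading line stays within a factor $M$ of its initial size for unit time. Take $K=[1/(8M^2),M^2]$. For $r\ge1$, an emission with $1/(8r)<\zeta<1/(2r)$ occurs in unit time with probability at least $15/16$. Following also the leading line of that daughter, we find $n_K(1)\ge1$ with probability at least $(\frac34-\frac1{16})\frac34>\frac12$.

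The largest dipole satisfies $X_{\max}(t)/t\to v>2$ in probability \cite{Biggins76}. For large $\tau$, a dipole with $r\ge e^{-\tau}$ therefore has a descendant larger than one, with probability at least $\frac12$, at any given time after $\tau-1$. Combining this with the previous paragraph,
\begin{equation}\label{eq:spread}
q_r(s)\le1-\delta/4\qquad(r\ge e^{-\tau},\ s\ge\tau).
\end{equation}

Now fix $r$ and $\beta>0$, and let $T=4\beta/\delta$. During $[0,T]$ the leading line stays above $e^{-\tau/2}$, except with probability at most $Ce^{-\beta\tau}$. Its number of emissions with $e^{-\tau/2}<\zeta<\frac12$ is Poisson distributed, with mean at least $T(\tau-2\ln2)$. Outside the exceptional event, Eq.~\eqref{eq:spread} applies independently to each of these daughters. Hence
\begin{equation}
q_r(T+\tau)\le Ce^{-\beta\tau}+e^{-\beta(\tau-2\ln2)} .
\end{equation}

Take $\beta=2\chi_0$. We have $\theta b(t)\le Ce^{\chi_0(t-j(\theta))}$ for $t\ge j(\theta)$, and $\theta b(t)\le C$ otherwise. Equation~\eqref{eq:q} then gives $A_r(\theta,t)\le\min\{1,C/(\theta b(t))^2\}$ for $0<\theta\le\theta_0$. The triangular function $(1-|\theta|/\theta_0)_+$ has a nonnegative Fourier transform, equal to $\theta_0$ at the origin. Consequently
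\begin{equation}
\max_NP(N)\le\frac{2}{\theta_0}\int_0^{\theta_0}A_r(\theta,t)\,d\theta\le\frac{C}{b(t)} .
\end{equation}
Since $\Sm\ge-\ln\max_NP(N)$, this completes the proof of Eq.~\eqref{eq:mult}.

\section{Results and discussions}
\label{sec:results}

Equations~\eqref{eq:parton} and \eqref{eq:mult} assign a different exponent to each entropy. The momentum entropy measures the saturation exponent, and the multiplicity entropy measures the Pomeron intercept. Their ratio,
\begin{equation}\label{eq:ratio}
\lim_{Y\to\infty}\frac{\Sm}{\Sp}=\frac{\omega}{\lambda}=\frac{4\ln2}{4.883}=0.568,
\end{equation}
does not depend on the coupling, the initial condition or the hadron yield. The equality of slopes assumed in Ref.~\cite{MM} therefore fails in this framework.

Equation~\eqref{eq:einstein} also tests proposed scaling forms. Because $\mu=vt+o(t)$, the rapidity average of ${\rm Var}(\ln k_T^2)$ tends to $2v=9.77$. The power law with constant $\delta n\ge0$ has variance $\psi'(1)+\psi'(1+\delta n)\le\pi^2/3$, so LL evolution cannot preserve its shape.

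These results lead us to reexamine the agreement between $\lambda_{entropy}$ and $\lambda_\sigma$. What follows is a phenomenological estimate, and its assumptions are separate from those of Sec.~\ref{sec:model}.

H1 reports a rising entropy for tracks with $0<\eta^*<4$ in the hadronic center-of-mass frame \cite{H1}. We take the fits of Ref.~\cite{MM}, which does not name its selection, to refer to this sample. The tracks must also satisfy $|\eta_{\rm lab}|<1.6$, and the boost between the two frames depends on the inelasticity $y=Q^2/(sx)$.

Neglect masses, and let $z=p_h\cdot P/q\cdot P$, where $p_h$, $P$ and $q$ are the hadron, proton and photon momenta. Evaluating $z$ in the two frames gives $p_{T,\rm lab}e^{-\eta_{\rm lab}}=2yE_ez$ and $p_T^*e^{\eta^*}=Wz$. Here $E_e=27.6$ GeV, $W^2=sy-Q^2$ and $\sqrt s=319$ GeV. The transverse momenta are related by $\bm p_{T,\rm lab}=\bm p_T^*+z\bm q_T$, with $q_T=Q\sqrt{1-y}$. Hence
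\begin{equation}
e^{\eta_{\rm lab}}=\frac{|\bm\rho+\bm q_T|}{2yE_e},\qquad\bm\rho=We^{-\eta^*}\hat{\bm p}_T^* .
\end{equation}

The laboratory cut is thus the annulus $R_-<|\bm\rho+\bm q_T|<R_+$, with $R_\pm=2yE_ee^{\pm1.6}$. The cut $\eta^*<4$ reads $\rho>\rho_0=We^{-4}$. At all bin centers $\rho_0<R_+-q_T$ and $R_++q_T<W$, so the nominal edge $\eta^*=0$ is never reached.

The distances from the origin to the outer circle in two opposite directions have product $R_+^2-q_T^2$. The accepted width in $\eta^*$, averaged over azimuth, is therefore
\begin{align}\label{eq:width}
\Delta\eta={}&\frac12\ln\frac{R_+^2-q_T^2}{\rho_0^2}\nonumber\\
&-\frac1\pi\int_{\rho_0}^\infty\frac{d\rho}{\rho}\arccos\frac{\rho^2+q_T^2-R_-^2}{2\rho q_T},
\end{align}
with the argument of the arccosine clipped to $[-1,1]$. The first term grows as $\frac12\ln y$. The second removes the inner disk and stays below $0.24$.

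\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$Q^2$ (GeV$^2$)&$y$&$\av N$&$k$&$\Delta\eta$&$S$, uncorrected&$S$, case (a)&$S$, case (b)\\\hline
5--10&0.053&3.223&11.02&2.34&2.082&2.082&2.082\\
&0.106&4.304&9.938&2.64&2.282&2.202&2.215\\
&0.212&5.475&6.225&2.95&2.523&2.352&2.390\\
&0.424&6.380&4.281&3.21&2.719&2.468&2.529\\\cline{2-8}
&\multicolumn{4}{c|}{slope}&0.310&0.189&0.219\\\hline
10--20&0.053&3.199&40.98&2.33&2.006&2.006&2.006\\
&0.106&4.406&10.92&2.66&2.286&2.200&2.215\\
&0.212&5.401&6.071&2.93&2.517&2.351&2.388\\
&0.424&6.378&4.539&3.19&2.705&2.460&2.519\\\cline{2-8}
&\multicolumn{4}{c|}{slope}&0.336&0.218&0.247\\\hline
20--40&0.053&3.194&18.87&2.31&2.038&2.038&2.038\\
&0.106&4.554&12.41&2.68&2.293&2.195&2.211\\
&0.212&5.676&7.537&2.93&2.515&2.343&2.380\\
&0.424&6.614&4.790&3.18&2.722&2.471&2.533\\\cline{2-8}
&\multicolumn{4}{c|}{slope}&0.328&0.209&0.239\\\hline
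40--100&0.053&2.830&12.68&2.21&1.989&1.989&1.989\\
&0.106&4.566&16.93&2.68&2.264&2.146&2.161\\
&0.212&5.911&7.814&3.01&2.538&2.321&2.367\\
&0.424&6.641&5.743&3.18&2.686&2.411&2.477\\\cline{2-8}
&\multicolumn{4}{c|}{slope}&0.341&0.208&0.241\\\hline
\end{tabular}
\caption{Accepted width and entropy at the geometric bin centers. The parameters $\av N$ and $k$ are from Ref.~\cite{MM}; the H1 distributions were not refitted. Widths follow from Eq.~\eqref{eq:width} and entropies from Eq.~\eqref{eq:nbd}. Slopes are the equal-weight least-squares values $[3(S_4-S_1)+S_3-S_2]/(10\ln2)$.}
\label{tab}
\end{table*}

Table~\ref{tab} shows that the window opens from about $2.3$ to $3.2$ units over the measured range. This corresponds to $d\ln\Delta\eta/dY\simeq0.15$, nearly half of $d\ln\av N/dY$.

To remove this effect, we reduce each window by a factor $f$ to the width of the lowest $y$ bin at the same $Q^2$. We assume a flat density in $\eta^*$ and azimuth, so that $\av N\to f\av N$, and we keep the negative binomial form.

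The parameter $1/k$ is the window average of the normalized two-particle correlation. If this correlation is positive and decreases with rapidity separation, the new $k$ lies between two limits. In case (a) correlations are long ranged and $k$ is unchanged. In case (b) they are short ranged and $k\to fk$.

For the entropy we use the asymptotic expansion \cite{JS}
\begin{equation}\label{eq:nbd}
\Sm\simeq\frac12\ln(2\pi eD^2)-\frac1{3k}-\frac1{12D^2},
\end{equation}
with $D^2=\av N+\av N^2/k$. The next terms, $-1/(12k^2)-1/(6kD^2)-1/(24D^4)$, change the slope corrections by about $0.003$ at most. With no acceptance correction, the four slopes in Table~\ref{tab} average to $0.329$, consistent with the published value.

Fixing the width lowers the average slope by $0.123$ in case (a) and by $0.093$ in case (b). The shift is nearly the same in all $Q^2$ bins, and it is more than ten times the uncertainty quoted in Ref.~\cite{MM}. Applied to the published slope, it gives
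\begin{equation}\label{eq:result}
\omega_{\rm eff}\equiv\frac{d\Sm}{dY}\bigg|_{\Delta\eta}=0.214\pm0.007\pm0.015 .
\end{equation}
The first error is carried over from Ref.~\cite{MM}, and the second spans the two cases.

These errors do not cover hadron masses, the cut $p_{T,\rm lab}>150$ MeV, the use of bin centers or a nonuniform density. The region gained at large $y$ lies at small $\eta^*$, so a density that falls toward the photon direction would tend to lower $\omega_{\rm eff}$ further. A measurement in a window that is fully accepted at every $y$ would remove the need for this correction.

Read through Eq.~\eqref{eq:mult}, the result corresponds to an effective intercept $\alpha_P\simeq1.21$ instead of $1.32$. Its ratio to the cross-section exponent is $\omega_{\rm eff}/\lambda_\sigma=0.65\pm0.07$, well below unity. The closeness to Eq.~\eqref{eq:ratio} is only indicative, since HERA rapidities are not asymptotic and higher-order corrections to both exponents are large.

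The correction matters for any comparison of the $x$ dependence of these entropies with a fixed-window prediction, such as that of Ref.~\cite{HKKT}. Studying the entropy as a function of $\ln\av N$ \cite{KuLo} avoids much of the window dependence, but it also eliminates $Y$ and so does not determine an intercept.

\section{Summary and conclusions}
\label{sec:conclusion}

We derived the growth of the partonic entropy from the BK equation without assuming geometric scaling. The entropy increases at every rapidity, and the mean of $\ln k_T^2$ advances at a rate fixed exactly by its variance. At large $Y$ the linear law of Ref.~\cite{MM} is recovered, with a universal logarithmic correction.

We also proved that the multiplicity entropy of the full dipole cascade grows with the Pomeron intercept, for any independent hadronization with finite mean yield. At LL accuracy its slope is $0.57$ times the saturation exponent. The proofs do not cover a scale-dependent coupling, next-to-leading corrections or recombination within the cascade.

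In the H1 data we estimate that about one third of the entropy slope comes from the widening of the acceptance. The slope at fixed width is $0.21\pm0.02$ under the assumptions stated in Sec.~\ref{sec:results}.

\end{document}
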